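# A SHORT PROOF OF THE HIGH-ORDER CORRELATION THEOREM FOR REJECTIVE SAMPLING

Claude

*Autonomous unpublished manuscript*

Let a subset of fixed size be drawn from a population $E$ with probability proportional to the product of its members' weights. Arratia, Goldstein and Langholz proved that, for stable weights, the $k$th order correlations of the inclusion indicators are $O(|E|^{-\lceil k/2\rceil})$. We give a short, self-contained proof of their theorem, including its general conditional form. When the indicators are centered at the means of the associated independent Bernoulli variables, a $k$th order moment is an explicit multiple of a $k$th derivative of one function, and a single integral estimate bounds all such derivatives. No asymptotic expansion is used. The bounds hold for arbitrary weights, with the variance of the Bernoulli sum in place of $|E|$.

## 1. Introduction

In an unmatched case-control study under the logistic model, conditioning on the number of cases makes the set of cases a rejective sample, with the odds ratios as weights. The second and third derivatives of the conditional log likelihood then contain double and triple sums of inclusion correlations. Likelihood asymptotics therefore depend on how quickly these correlations decay. Arratia, Goldstein and Langholz (2005), hereafter AGL, determined the rate for every order in their Theorem 4.1, the central result of their paper.

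Their proof starts with a local limit expansion to arbitrary order and converts it into an expansion for inclusion probabilities. It then develops two calculi of differences, which carry the error terms through an induction under the dependent sampling measure. Here we change the centering of the indicators. The computation can then be done exactly under a product measure, and these steps become unnecessary.

The theorem is stated in Section 1.1. Section 2 contains the one analytic estimate we need. In Section 3 we prove the correlation bound, and in Section 4 its conditional form. Section 5 recovers the estimates used in the likelihood analysis, and Section 6 compares the two proofs.

### 1.1. *The sampling model and the theorem.*

Let $E$ be a finite set with weights $x_A>0$, and let $\eta$ be an integer with $0<\eta<|E|$. Under $\mathbb P=\mathbb P_{E,\eta}$, the sample $\mathbf D$ equals a given set $\mathbf s\subset E$ of size $\eta$ with probability proportional to $\prod_{A\in\mathbf s}x_A$. Put
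$$
I_A=\mathbf 1(A\in\mathbf D),\qquad \pi_A=\mathbb E I_A,\qquad \mathrm{Corr}(H)=\mathbb E\prod_{A\in H}(I_A-\pi_A).
$$
For disjoint $\mathbf u,\mathbf v\subset E$, let $\mathbb P^{\mathbf u,\mathbf v}$ be $\mathbb P$ conditioned on $\mathbf u\subset\mathbf D$ and $\mathbf v\cap\mathbf D=\varnothing$. For an integrable random variable $V$ and a set $K\subset E\setminus(\mathbf u\cup\mathbf v)$, define
$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}V=\sum_{\alpha\subset K}(-1)^{|K\setminus\alpha|}\,\mathbb E^{\mathbf u,\mathbf v}(V\mid \mathbf D\cap K=\alpha). \tag{1}
$$

For the asymptotic statement, weights are given for all $A\in\mathbf N$ and $\tau\in(0,1/2]$ is fixed. The pair $(E,\eta)$ ranges over finite $E\subset\mathbf N$ with $\tau\le\eta/|E|\le1-\tau$, and $V$ may depend on this pair. AGL assume the following.

**CONDITION 1.1.** For each $\delta\in(0,1)$ there are $\gamma\in(0,1)$ and $n$ such that every finite $E$ with $|E|\ge n$ has at least $(1-\delta)|E|$ members with weight in $[\gamma,1/\gamma]$.

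For an integer $r\ge0$ and a set $G\supset\mathbf u\cup\mathbf v$, write $\mathbb E^{\mathbf u,\mathbf v}V\in\Gamma^r(G)$ if, for each $k\ge0$,
$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}V=O\big(|E|^{-\lceil (r+k)/2\rceil}\big)\qquad\text{as }|E|\to\infty,
$$
uniformly over these $(E,\eta)$ and over $K\subset E\setminus G$ of size $k$.

**THEOREM 1.1** (AGL, Theorem 4.1). *Assume Condition 1.1. Fix disjoint finite sets $\mathbf u,\mathbf v\subset G$ and a finite set $H$ disjoint from $G$, and consider populations $E\supset\mathbf u\cup\mathbf v\cup H$. If $\mathbb E^{\mathbf u,\mathbf v}V\in\Gamma^r(G)$, then*
$$
\mathbb E^{\mathbf u,\mathbf v}\Big(V\prod_{A\in H}(I_A-\pi_A)\Big)\in\Gamma^{r+|H|}(G\cup H).
$$
*In particular, $\mathrm{Corr}(H)\in\Gamma^{|H|}(H)$, and $\mathrm{Corr}(H)=O(|E|^{-\lceil |H|/2\rceil})$ uniformly over sets $H$ of a given size.*

### 1.2. *Rejective sampling as conditioning.*

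We use the representation of Hájek (1964). Set $p_A=1-q_A=\lambda x_A/(1+\lambda x_A)$. As $\lambda$ runs over $(0,\infty)$, the sum $\sum_{A\in E}p_A$ increases continuously from $0$ to $|E|$. Fix the $\lambda$ at which it equals $\eta$.

Let $T$ denote probability and expectation when the $I_A$ are independent Bernoulli$(p_A)$ variables. Write
$$
\xi_A=I_A-p_A,\qquad w_A=p_Aq_A,\qquad d=\sum_{A\in E}w_A,
$$
and, for $J\subset E$,
$$
X_J=\sum_{A\in J}I_A,\qquad \xi_J=\prod_{A\in J}\xi_A,\qquad w_J=\prod_{A\in J}w_A.
$$
Since $T(\mathbf D=\mathbf s)$ is proportional to $\lambda^{|\mathbf s|}\prod_{A\in\mathbf s}x_A$, we have $\mathbb P=T(\,\cdot\mid X_E=\eta)$.

Hájek (1964) approximated the first and second order inclusion probabilities as $d\to\infty$. Boistard, Lopuhaä and Ruiz-Gazen (2012) used Edgeworth expansions to show that correlations of order $k\ge3$ are $O(d^{-2})$, which matches the AGL rate for $k=3,4$. For equal weights, Walker (2011) verified the limiting constants conjectured by AGL through a computation with Stirling numbers. The argument of AGL is the only earlier proof we know of that gives the full rate for all orders and unequal weights.

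## 2. A local estimate for Bernoulli sums

Let $X$ be any finite sum of independent Bernoulli$(p_A)$ variables. Let $\sigma^2=\sum w_A$ be its variance and $\phi$ the characteristic function of $X-TX$. For real $\nu$, put
$$
F(\nu)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-it\nu}\phi(t)\,dt .
$$
This function is smooth, and it is real because $\phi(-t)=\overline{\phi(t)}$. By Fourier inversion, $T(X=m)=F(m-TX)$ for every integer $m$.

**LEMMA 2.1.** *For $\kappa\ge0$ there are constants $\sigma_\kappa$ and $C_{\kappa,j}$ such that, whenever $\sigma\ge\sigma_\kappa$ and $|\nu|\le\kappa$,*
$$
F(\nu)\ge\frac1{5\sigma}\qquad\text{and}\qquad |F^{(j)}(\nu)|\le C_{\kappa,j}\,\sigma^{-1-2\lceil j/2\rceil}\quad\text{for all }j\ge0 .
$$

PROOF. Take $\sigma\ge2$, and write $e^{-it\nu}\phi(t)=|\phi(t)|e^{i\theta(t)}$ with $|\theta(t)|\le\pi$. Since $|\phi(t)|^2=\prod_A(1-4w_A\sin^2(t/2))$, for $|t|\le\pi$ we have
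$$
1-\sigma^2t^2\le|\phi(t)|^2\le|\phi(t)|\le e^{-2\sigma^2t^2/\pi^2}. \tag{2}
$$
We also have
$$
|\theta(t)|\le\kappa|t|+\sigma^2|t|^3. \tag{3}
$$
For $|t|\ge1$ this holds because $\sigma^2>\pi$. For $|t|\le1$, the factor $Te^{it\xi_A}$ of $\phi$ has real part at least $\cos1>1/2$. Its imaginary part has modulus $|T(\sin t\xi_A-t\xi_A)|\le w_A|t|^3/6$. Its argument is therefore at most $w_A|t|^3/3$ in modulus, and adding arguments gives (3).

By (2) and (3), with integrals over $[-\pi,\pi]$ and constants depending only on $\kappa$ and $j$,
$$
\int|t|^j|\phi|\,dt=O(\sigma^{-j-1}),\qquad \int|t|^j|\phi|\,|\theta|\,dt=O(\sigma^{-j-2}). \tag{4}
$$
Differentiating under the integral and taking real parts gives
$$
2\pi F^{(j)}(\nu)=(-1)^{\lfloor j/2\rfloor}\times
\begin{cases}\int t^j|\phi|\cos\theta\,dt,& j\text{ even},\\[2pt] \int t^j|\phi|\sin\theta\,dt,& j\text{ odd}.\end{cases} \tag{5}
$$
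The upper bounds follow from (4), since $|\cos\theta|\le1$ and $|\sin\theta|\le|\theta|$. Finally, $\cos\theta\ge1-|\theta|$ gives
$$
2\pi F(\nu)\ge\int_{-1/\sigma}^{1/\sigma}(1-\sigma^2t^2)\,dt-O(\sigma^{-2})=\frac4{3\sigma}-O(\sigma^{-2}),
$$
and $4/3>2\pi/5$. □

## 3. Inclusion probabilities and high-order correlations

From now on, $f=O_\kappa(g)$ means that $|f|\le Cg$ whenever $d\ge d_0$, where $C$ and $d_0\ge1$ depend only on the displayed subscripts. In particular, they do not depend on the weights. Put $\varepsilon_j=d^{-\lceil j/2\rceil}$, so that
$$
\varepsilon_i\varepsilon_j\le\varepsilon_{i+j}\qquad\text{for }d\ge1. \tag{6}
$$

The first lemma says that, under $T$, each factor $\xi_A$ acts as a derivative.

**LEMMA 3.1.** *If $|J|=j$ and $g$ is real and smooth on $[a,a+j]$, then*
$$
T\big[\xi_J\,g(a+X_J)\big]=w_J\,g^{(j)}(y)\qquad\text{for some }y\in[a,a+j].
$$

PROOF. For one variable,
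$$
T[\xi_Ag(a+I_A)]=w_A\big(g(a+1)-g(a)\big)=w_A\int_0^1g'(a+t)\,dt .
$$
By independence this may be applied to each $A\in J$ in turn, giving $w_J\int_{[0,1]^j}g^{(j)}(a+t_1+\dots+t_j)\,dt_1\cdots dt_j$. Now use the mean value theorem for integrals. □

The second lemma says that, on a bounded number of coordinates, rejective sampling has a very flat density with respect to $T$.

**LEMMA 3.2.** *Let $\mathbf u,\mathbf v,K\subset E$ be pairwise disjoint, with at most $\kappa$ elements in all. If $d$ is large enough in terms of $\kappa$, there is a smooth positive function $\rho$ on $[0,|K|]$ such that*
$$
\mathbb P^{\mathbf u,\mathbf v}(\mathbf D\cap K=\alpha)=\rho(|\alpha|)\,T(\mathbf D\cap K=\alpha),\qquad\alpha\subset K .
$$
*Uniformly on this interval, $1/\rho=O_\kappa(1)$ and $\rho^{(j)}=O_{\kappa,j}(\varepsilon_j)$ for $j\ge0$.*

PROOF. Put $U=E\setminus(\mathbf u\cup\mathbf v)$ and $m=\eta-|\mathbf u|$. By independence under $T$, the ratio of the two probabilities is $T(X_{U\setminus K}=m-|\alpha|)/T(X_U=m)$. Writing $F_J$ for the function $F$ belonging to $X_J$, we may therefore take
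$$
\rho(y)=\frac{F_{U\setminus K}(m-y-TX_{U\setminus K})}{F_U(m-TX_U)}. \tag{7}
$$
Because $TX_E=\eta$, both arguments lie in $[-\kappa,\kappa]$. Both variances lie in $[d-\kappa/4,d]$. The bounds now follow from Lemma 2.1. □

**THEOREM 3.1.** *For arbitrary weights, $\pi_A-p_A=O(w_A/d)$, and for $|H|=k$,*
$$
\mathrm{Corr}(H)=O_k\big(w_H\,d^{-\lceil k/2\rceil}\big).
$$

PROOF. Let $|J|=j$. Apply Lemma 3.2 with $\mathbf u=\mathbf v=\varnothing$ and $K=J$, and then Lemma 3.1:
$$
\mathbb E\,\xi_J=T[\xi_J\,\rho(X_J)]=w_J\,\rho^{(j)}(y)=O_j(w_J\varepsilon_j). \tag{8}
$$
The case $J=\{A\}$ is the first claim. Now write $I_A-\pi_A=\xi_A+(p_A-\pi_A)$ and multiply out. By the first claim and (6),
$$
\prod_{A\in H}(I_A-\pi_A)=\sum_{J\subset H}a_J\xi_J,\qquad a_J=\prod_{A\in H\setminus J}(p_A-\pi_A)=O_k\big(w_{H\setminus J}\,\varepsilon_{k-|J|}\big). \tag{9}
$$
By (8) and (6), each term has expectation $O_k(w_H\varepsilon_k)$. □

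Condition 1.1 is needed only to compare $d$ with $|E|$.

**LEMMA 3.3.** *If $\tau\le\eta/|E|\le1-\tau$ and at least $(1-\tau/2)|E|$ of the weights lie in $[\gamma,1/\gamma]$, then $\gamma^2\tau|E|/8\le d\le|E|/4$.*

PROOF. Let $S$ be the set of individuals with weight in $[\gamma,1/\gamma]$. Since $\sum_{A\in S}p_A\ge\eta-\tau|E|/2\ge\tau|E|/2$, some $B\in S$ has $p_B\ge\tau/2$. Every $A\in S$ has $x_A\ge\gamma^2x_B$, and hence $p_A\ge\gamma^2p_B\ge\gamma^2\tau/2$. Symmetrically, $q_A\ge\gamma^2\tau/2$. Thus $w_A\ge\gamma^2\tau/4$ on $S$, and $|S|\ge|E|/2$. The upper bound holds because $w_A\le1/4$. □

Theorem 3.1 and Lemma 3.3 already prove the last assertion of Theorem 1.1.

## 4. Conditional weighted sampling correlations

Fix $\mathbf u$ and $\mathbf v$, and for $L\subset E\setminus(\mathbf u\cup\mathbf v)$ put
$$
b_L(V)=\mathbb E^{\mathbf u,\mathbf v}(V\xi_L)/w_L .
$$
Multiplying $V$ by centered indicators simply shifts these moments:
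$$
b_L(V\xi_J)=w_J\,b_{L\cup J}(V)\qquad\text{for disjoint }J,L\subset E\setminus(\mathbf u\cup\mathbf v). \tag{10}
$$
It remains to show that the moments $b_L$ and the differences (1) control one another. They are related by a triangular system.

**LEMMA 4.1.** *In the setting of Lemma 3.2, there are numbers $c_{K,L}$, not depending on $V$, such that*
$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}V=\sum_{L\subset K}c_{K,L}\,b_L(V),\qquad c_{K,L}=O_\kappa(\varepsilon_{|K\setminus L|}),\qquad 1/c_{K,K}=O_\kappa(1).
$$

PROOF. Let $h=1/\rho$. By Lemma 3.2, $h$ lies between two positive constants depending only on $\kappa$. For $j\ge1$, Leibniz's rule gives $\rho h^{(j)}=-\sum_{i<j}\binom ji h^{(i)}\rho^{(j-i)}$. Induction and (6) then give $h^{(j)}=O_{\kappa,j}(\varepsilon_j)$.

On the event $\mathbf D\cap K=\alpha$, the variable $\xi_K/w_K$ equals $(-1)^{|K\setminus\alpha|}/T(\mathbf D\cap K=\alpha)$. Hence $Z=h(X_K)\xi_K/w_K$ equals $(-1)^{|K\setminus\alpha|}/\mathbb P^{\mathbf u,\mathbf v}(\mathbf D\cap K=\alpha)$ there, and (1) becomes
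$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}V=\mathbb E^{\mathbf u,\mathbf v}(VZ).
$$
Under $T$, the $2^{|K|}$ products $\xi_L$, $L\subset K$, are orthogonal, with $T\xi_L^2=w_L$. They therefore form a basis for the functions of $(I_A)_{A\in K}$, and $Z=\sum_{L\subset K}c_{K,L}\,\xi_L/w_L$, where
$$
c_{K,L}=T(Z\xi_L)=T\Big[\frac{\xi_L^2}{w_L}\cdot\frac{\xi_{K\setminus L}}{w_{K\setminus L}}\,h(X_L+X_{K\setminus L})\Big].
$$
This proves the identity. For the bounds, condition on $(I_A)_{A\in L}$ and apply Lemma 3.1 to $K\setminus L$. Since $\xi_L^2/w_L$ is nonnegative with mean one, $c_{K,L}$ is an average of values of $h^{(|K\setminus L|)}$ on $[0,|K|]$. Both bounds follow. □

**THEOREM 4.1.** *Let the weights be arbitrary, and let $\mathbf u,\mathbf v,H,K\subset E$ be pairwise disjoint, with at most $\kappa$ elements in all. Suppose that, for some $M$ and some integer $r\ge0$,*
$$
|\Delta^L\mathbb E^{\mathbf u,\mathbf v}V|\le M\varepsilon_{r+|L|}\qquad\text{for all }L\subset H\cup K .
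$$
*Then $W=V\prod_{A\in H}(I_A-\pi_A)$ satisfies*
$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}W=O_\kappa\big(M\varepsilon_{r+|H|+|K|}\big).
$$

PROOF. We use (6) in each step. For $L\subset H\cup K$, Lemma 4.1 and induction on $|L|$ give
$$
b_L(V)=\frac1{c_{L,L}}\Big(\Delta^L\mathbb E^{\mathbf u,\mathbf v}V-\sum_{J\subsetneq L}c_{L,J}\,b_J(V)\Big)=O_\kappa(M\varepsilon_{r+|L|}).
$$
For $L\subset K$, (9) and (10) then give
$$
b_L(W)=\sum_{J\subset H}a_J\,w_J\,b_{L\cup J}(V)=O_\kappa(M\varepsilon_{r+|H|+|L|}).
$$
Applying Lemma 4.1 to $W$,
$$
\Delta^K\mathbb E^{\mathbf u,\mathbf v}W=\sum_{L\subset K}c_{K,L}\,b_L(W)=O_\kappa(M\varepsilon_{r+|H|+|K|}).\qquad\square
$$

PROOF OF THEOREM 1.1. By Condition 1.1 with $\delta=\tau/2$ and Lemma 3.3, $d/|E|$ lies between two positive constants for large $|E|$. Let $K\subset E\setminus(G\cup H)$ have size $k$. Every $L\subset H\cup K$ avoids $G$, so for large $|E|$ the hypothesis of Theorem 4.1 holds with $M$ independent of $(E,\eta)$ and of the choice of $K$. Its conclusion is the required bound.

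For $V=1$, the difference (1) is $1$ when $K=\varnothing$ and $0$ otherwise. Taking $r=0$, $M=1$ and $G=\varnothing$ gives the assertions on $\mathrm{Corr}(H)$. □

## 5. Application: the estimates needed for logistic likelihoods

The asymptotic information depends on the leading term of the second order correlation. The formulas above give the leading term at every even order. Let $\mathcal N$ be a standard normal variable.

**COROLLARY 5.1.** *For even $k$, uniformly over the weights and over $|H|=k$,*
$$
\mathrm{Corr}(H)=(-1)^{k/2}\,w_H\,d^{-k/2}\big(\mathbb E\mathcal N^k+o(1)\big)\qquad\text{as }d\to\infty .
$$

PROOF. In Section 2, consider any sequence of sums with $\sigma\to\infty$ and any bounded sequence of values $\nu$. For fixed $s$, the product formula for $|\phi|^2$ gives $|\phi(s/\sigma)|\to e^{-s^2/2}$, and (3) gives $\theta(s/\sigma)\to0$. By (2), dominated convergence applies in (5), so for even $j$,
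$$
\sigma^{j+1}F^{(j)}(\nu)\to(-1)^{j/2}\,\mathbb E\mathcal N^j/\sqrt{2\pi}.
$$
Using $j=k$ and $j=0$ in (7) and (8), we see that $\mathbb E\xi_H$ has the stated form. A term of (9) with $|H\setminus J|=i\ge1$ has expectation $O_k(w_Hd^{-i}\varepsilon_{k-i})=O_k(w_Hd^{-k/2-1})$. □

Under the assumptions of Theorem 1.1, for distinct $A,B,C$ we obtain
$$
\pi_A=p_A+O(|E|^{-1}),\qquad \mathrm{Corr}(\{A,B\})=-\frac{w_Aw_B}{d}+o(|E|^{-1}),\qquad \mathrm{Corr}(\{A,B,C\})=O(|E|^{-2}).
$$
Since $(I_A-\pi_A)^2=(1-2\pi_A)(I_A-\pi_A)+\pi_A(1-\pi_A)$, we also have
$$
\mathbb E\big[(I_A-\pi_A)^2(I_B-\pi_B)\big]=O(|E|^{-1}).
$$
These four estimates make up Corollary 4.1 of AGL, through which the correlation theorem enters their likelihood analysis. That analysis can proceed unchanged, and we do not repeat it.

## 6. Discussion

**Comparison to the original proof.** AGL remove one factor $I_A-\pi_A$ at a time under the dependent measure (their Lemma 4.4). Each step produces conditional inclusion probabilities, on which all later differences act, and these probabilities are controlled by expanding them to arbitrary order. Under $T$, the same step produces only the constant $w_A$, so all factors are removed at once in (8). Restoring the true centering requires only the case $j=1$ of that formula.

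**Origins of the ingredients.** The ratio behind (7) is the usual starting point in work on rejective sampling [Hájek (1964), AGL, and Boistard, Lopuhaä and Ruiz-Gazen (2012)]. Fourier inversion with a Gaussian majorant is classical. The gain from symmetry at odd orders appears in Lemma 2.4 of AGL, which treats $\nu=0$ when the variance grows linearly. Separating modulus from phase lets us avoid the expansion of $\phi$ and the truncation used there. Lemma 3.1 iterates the Bernoulli covariance identity familiar from Stein's method, and the $\xi_L$ form the standard biased Fourier–Walsh basis [e.g., O'Donnell (2014), Section 8.4].

**The local limit expansion.** Although we did not need it, the expansion in Theorem 2.1 of AGL follows at once from Lemma 2.1. For even $s$, $|\nu|\le\kappa$ and $TX+\nu$ an integer, Taylor's theorem applied to $F$ gives
$$
T(X=TX+\nu)=\sum_{j=0}^s\frac{(-i\nu)^j}{j!}\,\frac1{2\pi}\int_{-\pi}^{\pi}t^j\phi(t)\,dt+O(\sigma^{-s-3}),
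$$
with a constant depending only on $\kappa$ and $s$. AGL write this remainder with $\Theta$. It must be read as an upper bound, since it vanishes at $\nu=0$.

**Extensions.** Theorems 3.1 and 4.1 require only that $d$ be large. They therefore cover unstable weights and sampling fractions tending to zero or one. Zero weights may also be allowed, provided the conditional measures in question are defined. Such individuals can be deleted without changing $\mathbb P$ or $d$, and the proof of Lemma 3.3 applies as written.
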